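\documentclass[11pt,reqno]{amsart}

\usepackage{mathtools,amssymb,amsthm}
\usepackage{paralist}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathcal P_\infty}
\newcommand{\cB}{\overline B}
\DeclareMathOperator{\supp}{supp}

\title[Isometries of \(\infty\)-Wasserstein spaces]{Isometries of \(\infty\)-Wasserstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the isometries of the \(\infty\)-Wasserstein space \(\PP(X)\) when \(X\) is a proper geodesic space, a separable Banach space, or a separable geodesically complete Hadamard space. Unless \(X\) is an interval, every isometry is the push-forward by an isometry of \(X\). Over an interval, the group is enlarged exactly by the increasing homeomorphisms of \([0,1]\), acting on distribution functions. The main step shows that the metric of \(\PP(X)\) detects the distance between the atoms of a measure. For proper spaces, this comes from finite families of witnesses obtained by moving a small amount of mass. For Banach and Hadamard spaces, the same displacement of mass produces a defect in the triangle inequality.
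\end{abstract}

\maketitle

\section{Introduction}

Let \((X,d)\) be a Polish metric space, and let \(\PP(X)\) be the set of Borel probability measures on \(X\) with bounded support. The \(\infty\)-Wasserstein distance is
\[
W_\infty(\mu,\nu):=\inf_{\pi\in\Pi(\mu,\nu)}\ \sup_{(x,y)\in\supp\pi}d(x,y),
\]
where \(\Pi(\mu,\nu)\) is the set of couplings; see \cite{CDJ}. Isometries are always assumed to be surjective. An isometry \(\varphi\) of \(X\) induces the isometry \(\varphi_\#\) of each Wasserstein space \(\mathcal P_p(X)\), and \(\mathcal P_p(X)\) is called \emph{rigid} if it has no other isometries.

The rigidity problem goes back to Kloeckner \cite{Kl}. He showed that \(\mathcal P_2(\mathbb R^n)\) is not rigid, and he asked which other spaces admit nontrivial isometries and whether Dirac measures must be preserved \cite[Section~8]{Kl}. Bertrand and Kloeckner treated negative curvature \cite{BK}, and Santos-Rodr\'iguez positive curvature \cite{SR}. Geh\'er, Titkos, and Virosztek settled intervals and Hilbert spaces for finite \(p\) \cite{GTV1,GTV2}. For \(p=2\), a Hilbert factor destroys rigidity \cite{CGKS}, and Lenze proved that a Euclidean factor is the only obstruction among Riemannian manifolds \cite{Le}. Rigidity is also known for the plane with the maximum norm \cite{BKTV}, for sufficiently smooth norms on \(\mathbb R^n\) when \(p\neq2\) \cite{BSTV1}, and for generic compact spaces \cite{BSTV2}. The question for general normed spaces is raised in \cite[Section~4]{BKTV}.

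All of these results concern finite exponents. To our knowledge, the case \(p=\infty\) has remained open even for \(X=\mathbb R^n\). The usual tools are not available there. The space \(\PP(X)\) is nonseparable, its geodesics branch even over \(\mathbb R\), and the distances from \(\mu\) to the Dirac measures carry no information on the masses of \(\mu\).

We solve the problem for two classes of spaces. By an \emph{interval} we mean a metric space isometric to a nondegenerate closed interval of \(\mathbb R\), bounded or not.

\begin{theorem}\label{thm:proper}
Let \(X\) and \(Y\) be proper geodesic spaces, and suppose that \(X\) is not an interval. Then every isometry \(\Phi\colon\PP(X)\to\PP(Y)\) equals \(\varphi_\#\) for a unique isometry \(\varphi\colon X\to Y\).
\end{theorem}

No curvature, smoothness, or non-branching assumption is made. The theorem covers complete connected Riemannian manifolds, finite-dimensional normed spaces, Carnot groups, and locally finite metric graphs. In contrast with \(p=2\), Euclidean factors play no role.

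The starting point of the proof is the work of Jiang and Zhu on horofunction compactifications of Wasserstein spaces \cite{JZ}. They verify the finite-set criterion of Daniilidis, Garrido, Jaramillo, and Tapia-Garc\'ia \cite{DGJT} in \(\PP(X)\) with witnesses built by moving a small portion of a measure. We use witnesses of this kind to tell measures apart. A ball centered at a Dirac measure is left as soon as any mass, however small, is put in the wrong place. A ball centered at another measure can absorb such mass. Finitely many witnesses turn this difference into a metric statement.

Properness can be replaced by convexity. Following \cite{DL}, call a geodesic \(c\) \emph{straight} if \(t\mapsto d(c(t),z)\) is convex for every \(z\in X\). We say that \(X\) \emph{has straight lines} if any two points lie on a straight isometric embedding \(c\colon\mathbb R\to X\). Banach spaces and geodesically complete Hadamard spaces have straight lines.

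\begin{theorem}\label{thm:straight}
Let \(X\) and \(Y\) be Polish metric spaces with straight lines, and suppose that \(X\) is not isometric to \(\mathbb R\). Then every isometry \(\Phi\colon\PP(X)\to\PP(Y)\) equals \(\varphi_\#\) for a unique isometry \(\varphi\colon X\to Y\). In particular, \(\PP(X)\) is rigid for every separable real Banach space \(X\) of dimension at least two.
\end{theorem}

Here compactness is unavailable, and we work with defects in the triangle inequality. For \(1<p<\infty\), such defects were used to detect Dirac measures in \cite[Lemma~4.2]{JZ}.

Intervals are true exceptions. Let \(\mathcal H\) be the group of increasing homeomorphisms of \([0,1]\). If \(\mu\) is a measure on \(\mathbb R\) with distribution function \(F_\mu\) and \(h\in\mathcal H\), let \(R_h\mu\) be the measure with distribution function \(h\circ F_\mu\).

\begin{theorem}\label{thm:interval}
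Let \(X\subset\mathbb R\) be an interval and let \(Y\) be a proper geodesic space. The isometries \(\PP(X)\to\PP(Y)\) are exactly the maps \(\varphi_\#\circ R_h\), where \(\varphi\colon X\to Y\) is an isometry and \(h\in\mathcal H\). The pair \((\varphi,h)\) is unique.
\end{theorem}

Thus, in both classes, Dirac measures are preserved and \(\PP(X)\) determines \(X\). The closest results we know for distances of supremum type concern the Hausdorff metric over Euclidean space \cite{GL} and the L\'evy--Prokhorov metric over Banach spaces \cite{GT}. Theorem~\ref{thm:interval} has a counterpart for the Kolmogorov--Smirnov metric, where homeomorphisms act on the argument of the distribution function \cite{DM}. The overall plan of passing from Dirac measures to finitely supported measures is the customary one; see, for instance, \cite{CGKS,GT,SR}.

Section~\ref{S:prelim} collects the basic estimates. Section~\ref{S:gap} reduces the problem to the detection of one number, the gap of a measure. Section~\ref{S:proper} proves Theorems~\ref{thm:proper} and~\ref{thm:interval}, Section~\ref{S:straight} proves Theorem~\ref{thm:straight}, and Section~\ref{S:remarks} discusses the hypotheses.

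\section{Preliminaries}\label{S:prelim}

\subsection{The \texorpdfstring{\(\infty\)}{infinity}-Wasserstein distance}
The theorems are trivial for singletons, so all base spaces are assumed to have at least two points. We abbreviate \(W_\infty\) to \(W\). Open and closed balls, in \(X\) or in \(\PP(X)\), are denoted by \(B\) and \(\cB\). For \(A\subset X\), put \(A^s:=\{x\mid d(x,A)\le s\}\).

\begin{proposition}\label{pro:basic}
Let \(X\) be a Polish metric space.
\begin{enumerate}[\rm (i)]
\item The infimum defining \(W\) is attained, and \(W\) is lower semicontinuous under weak convergence.
\item If \(x\in\supp\mu\), then \(d(x,\supp\nu)\le W(\mu,\nu)\).
\item For \(0\le t\le1\),
\[
W\big((1-t)\mu_0+t\mu_1,(1-t)\nu_0+t\nu_1\big)\le\max\{W(\mu_0,\nu_0),W(\mu_1,\nu_1)\}.
\]
\item \(W(\mu,\nu)\le s\) if and only if \(\mu(A)\le\nu(A^s)\) for every closed \(A\subset X\).
\end{enumerate}
\end{proposition}

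\begin{proof}
Couplings of weakly convergent sequences form a tight family, and the condition \(\pi(\{d>s\})=0\) is weakly closed. This gives (i). For (ii), every neighborhood of \(x\) has positive mass, and this mass is transported into \(\supp\nu\). Mixing optimal couplings gives (iii). Part (iv) is Strassen's theorem \cite[Theorem~11.6.2]{Du}.
\end{proof}

In particular, closed balls of \(\PP(X)\) are convex and weakly closed. Suppose that \(X\) is proper. Then the members of a closed ball are supported in a common compact set, so the ball is weakly compact and weakly metrizable. Collapsing the cells of a fine finite partition shows that finitely supported measures are \(W\)-dense. If \(X\) is also geodesic, it has a Borel midpoint map \cite[Theorem~18.18]{Ke}. Applying this map to an optimal coupling shows that any two points of \(\PP(X)\) have a midpoint.

\subsection{The gap of a measure}
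Let \(n(\mu)\in\mathbb N\cup\{\infty\}\) be the number of points in \(\supp\mu\), and define the \emph{gap} of \(\mu\) by
\[
g(\mu):=\inf\{d(x,y)\mid x,y\in\supp\mu,\ x\ne y\}\in[0,\infty].
\]
If \(g(\mu)>0\), then \(\supp\mu\) is a countable set of atoms. Near such a measure, \(\PP(X)\) is a product.

\begin{lemma}\label{lem:local}
Let \(\mu=\sum_ia_i\delta_{x_i}\), with distinct \(x_i\), positive \(a_i\), and \(g(\mu)>0\).
\begin{enumerate}[\rm (i)]
\item If \(W(\nu,\mu)\le r<g(\mu)/2\), then \(\nu=\sum_ia_i\nu_i\), where \(\nu_i\) is a probability measure on \(\cB(x_i,r)\), and
\[
W(\nu,\mu)=\sup_i\ \sup_{y\in\supp\nu_i}d(y,x_i).
\]
In particular, \(n(\nu)\ge n(\mu)\). If \(n(\nu)=n(\mu)<\infty\), then each \(\nu_i\) is a Dirac measure and \(g(\nu)\ge g(\mu)-2r\).
\item If \(\nu,\nu'\in\cB(\mu,r)\) and \(r<g(\mu)/4\), then \(W(\nu,\nu')=\sup_iW(\nu_i,\nu_i')\).
\end{enumerate}
\end{lemma}

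\begin{proof}
In (i), the balls \(\cB(x_i,r)\) are disjoint, and an optimal coupling keeps the mass of \(x_i\) inside the \(i\)-th ball. In (ii), \(W(\nu,\nu')\le2r<g(\mu)-2r\), so an optimal coupling of \(\nu\) and \(\nu'\) does not connect different balls.
\end{proof}

Conversely, two nearby points in the support allow us to gather the mass of a measure on a net at a small positive cost. The construction is modeled on \cite[Lemma~5.1]{JZ}.

\begin{lemma}\label{lem:net}
Let \(\mu\in\PP(X)\) and \(R>g(\mu)\). There are \(r\in(0,R)\) and a countable set \(T\subset\supp\mu\), whose distinct points are more than \(r\) apart, with the following property. For every \(s>r\), there is a Borel partition \((E_t)_{t\in T}\) of \(\supp\mu\) such that
\[
B(t,r/4)\cap\supp\mu\subset E_t\subset\cB(t,s),
\]
and the measure \(\kappa:=\sum_t\mu(E_t)\delta_t\) satisfies \(r\le W(\kappa,\mu)\le s\). If \(X\) is proper, then \(T\) is finite and one may take \(s=r\).
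\end{lemma}

\begin{proof}
Choose distinct \(x,y\in\supp\mu\) with \(D:=d(x,y)<R\). Let \(T\) be maximal among the subsets of \(\supp\mu\) that contain \(x\) and whose distinct points are more than \(D\) apart. Put
\[
r:=\sup_{z\in\supp\mu}d(z,T).
\]
Maximality gives \(r\le D\). Since \(T\) is closed and \(y\notin T\), we have \(r>0\).

Enumerate \(T\). Assign the points of \(B(t,r/4)\) to \(t\), and assign every other \(z\in\supp\mu\) to the first \(t\) with \(d(z,t)\le s\). When \(T\) is finite, this is possible for \(s=r\). The assignment shows that \(W(\kappa,\mu)\le s\), and Proposition~\ref{pro:basic}(ii) gives \(W(\kappa,\mu)\ge r\).
\end{proof}

\section{From the gap to rigidity}\label{S:gap}

This section uses neither properness nor convexity.

\begin{proposition}\label{pro:reduction}
Let \(X\) and \(Y\) be Polish geodesic spaces, and let \(\Phi\colon\PP(X)\to\PP(Y)\) be an isometry such that
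\begin{equation}\label{eq:gap}
\tfrac16\,g(\mu)\le g(\Phi\mu)\le6\,g(\mu)\qquad\text{for all }\mu\in\PP(X).
\end{equation}
Then there is an isometry \(\varphi\colon X\to Y\) with the following property.
\begin{enumerate}[\rm (i)]
\item If \(X\) is not an interval, then \(\Phi\mu=\varphi_\#\mu\) for every finitely supported \(\mu\).
\item If \(X\subset\mathbb R\) is an interval, there is \(h\in\mathcal H\) such that \(\Phi\mu=\varphi_\#R_h\mu\) for every finitely supported \(\mu\).
\end{enumerate}
\end{proposition}

The hypotheses of the proposition are in force throughout the section. They also hold for \(\Phi^{-1}\).

\subsection{Supports}
Let \(0<g(\mu)<\infty\) and let \(x\) be an atom of \(\mu\). Move this atom at constant speed along a geodesic towards another atom, and stop when it first meets \(\supp\mu\setminus\{x\}\). We call the resulting continuous curve \((\mu_s)_{0\le s\le1}\) a \emph{merging path} for \(x\). The function \(g(\mu_s)\) is locally bounded away from zero on \([0,1)\) and tends to zero as \(s\to1\). Moreover, \(\supp\mu_1=\supp\mu\setminus\{x\}\).

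\begin{lemma}\label{lem:count}
We have \(n(\Phi\mu)=n(\mu)\) for every \(\mu\in\PP(X)\).
\end{lemma}

\begin{proof}
By symmetry, it suffices to show that \(n(\Phi\mu)=k<\infty\) implies \(n(\mu)\le k\). We use induction on \(k\). The case \(k=1\) follows from \eqref{eq:gap}, since only Dirac measures have infinite gap.

Let \(k\ge2\). By \eqref{eq:gap}, \(0<g(\mu)<\infty\). Take a merging path \((\mu_s)\) and put \(\nu_s:=\Phi\mu_s\). On \([0,1)\), the gap of \(\nu_s\) is locally bounded away from zero. By Lemma~\ref{lem:local}(i), \(n(\nu_s)\) is locally constant there, and hence equals \(k\). Since \(g(\nu_1)>0\), the same lemma gives \(n(\nu_1)\le k\). Equality would keep \(g(\nu_s)\) away from zero as \(s\to1\), contrary to \eqref{eq:gap}. Thus \(n(\nu_1)<k\). By induction \(n(\mu_1)<k\), so \(n(\mu)\le k\).
\end{proof}

In particular, \(\Phi\delta_x=\delta_{\varphi(x)}\) for an isometry \(\varphi\colon X\to Y\). Replacing \(\Phi\) by \(\varphi_\#^{-1}\circ\Phi\), we assume for the rest of the section that \(X=Y\) and that \(\Phi\) fixes all Dirac measures.

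\begin{lemma}\label{lem:pairs}
In a path-connected metric space, any two-point set can be deformed continuously into any other through two-point sets.
\end{lemma}

\begin{proof}
It is enough to deform \(\{p,q\}\) into \(\{p,q'\}\), where \(q'\notin\{p,q\}\). Take an arc from \(q\) to \(q'\). If it avoids \(p\), slide \(q\) along it. Otherwise, first slide \(p\) along the arc to \(q'\), and then slide \(q\) to the former position of \(p\).
\end{proof}

\begin{lemma}\label{lem:one_atom}
Suppose that \(2\le n(\mu)<\infty\). The atoms of \(\mu\) and \(\Phi\mu\) can be paired so that a sufficiently small displacement of one atom of \(\mu\) displaces only the paired atom of \(\Phi\mu\).
\end{lemma}

\begin{proof}
Let \(x_1,\dots,x_k\) and \(y_1,\dots,y_k\) be the atoms of \(\mu\) and \(\Phi\mu\). Fix \(0<r<\frac14\min\{g(\mu),g(\Phi\mu)\}\), and put \(U_i:=B(x_i,r)\) and \(V_j:=B(y_j,r)\). These balls are path-connected. By Lemma~\ref{lem:local}, the measures with \(k\) atoms in \(B(\mu,r)\) form the product \(U:=\prod_iU_i\), with the maximum metric. Define \(V:=\prod_jV_j\) in the same way. By Lemma~\ref{lem:count}, \(\Phi(U)=V\). We call a pair \((\alpha,\beta)\) in \(U\) or \(V\) \emph{\(i\)-dominated} if \(W(\alpha,\beta)=d(\alpha_i,\beta_i)\).

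\emph{Step 1. Splitting an atom.}
A measure \(\sigma\in B(\mu,r)\) with \(k+1\) atoms has two atoms \(p,q\) in one ball \(U_i\), and one atom \(\sigma_m\) in each of the other balls \(U_m\). The index \(i\) is a locally constant function of \(\sigma\). Let \(\Sigma_i\) be the set of those \(\sigma\) for which the two atoms lie in \(U_i\) and have equal mass. It is connected by Lemma~\ref{lem:pairs}. Hence all measures in \(\Phi(\Sigma_i)\) have their two atoms in the same ball \(V_{j(i)}\).

For \(\omega\in U\), Lemma~\ref{lem:local}(ii) gives
\[
W(\omega,\sigma)=\max\Big\{d(\omega_i,p),\ d(\omega_i,q),\ \max_{m\ne i}d(\omega_m,\sigma_m)\Big\}.
\]
So, if \(\sigma\) is close enough to a given point of \(U\), its distance from \(U\) is \(\ell:=d(p,q)/2\), and its set of nearest points in \(U\) is
\begin{equation}\label{eq:nearest}
N(\sigma)=\operatorname{Mid}(p,q)\times\prod_{m\ne i}\cB(\sigma_m,\ell).
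\end{equation}
Here \(\operatorname{Mid}(p,q)\) is the set of midpoints, placed in the \(i\)-th coordinate. The same description holds near \(\Phi\mu\), and \(\Phi(N(\sigma))=N(\Phi\sigma)\).

\emph{Step 2. Domination is preserved.}
Let \(\alpha,\beta\in U\) satisfy
\[
L:=d(\alpha_i,\beta_i)>d(\alpha_m,\beta_m)\qquad\text{for all }m\ne i.
\]
For small \(\ell>0\), let \(q\) be the point at distance \(2\ell\) from \(\alpha_i\) on a geodesic to \(\beta_i\). Obtain \(\sigma\in\Sigma_i\) from \(\alpha\) by moving half of its \(i\)-th atom to \(q\). Every midpoint of \(\alpha_i\) and \(q\) is at distance \(L-\ell\) from \(\beta_i\). Hence \(W(\cdot,\beta)=L-\ell\) on \(N(\sigma)\), and therefore
\[
W(\cdot,\Phi\beta)=L-\ell\qquad\text{on }N(\Phi\sigma).
\]

Put \(j:=j(i)\). Take a point of \(N(\Phi\sigma)\) whose coordinates \(m\ne j\) are the centers of the balls in \eqref{eq:nearest}. Move each of these coordinates along a geodesic towards \((\Phi\beta)_m\), by the distance \(\ell\) or until it arrives. We obtain \(\omega\in N(\Phi\sigma)\) with \(d(\omega_m,(\Phi\beta)_m)<L-\ell\) for all \(m\ne j\). Consequently,
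\[
d(\omega_j,(\Phi\beta)_j)=L-\ell.
\]
Since \(W(\omega,\Phi\alpha)\le3\ell\), letting \(\ell\to0\) shows that \((\Phi\alpha,\Phi\beta)\) is \(j\)-dominated.

Any \(i\)-dominated pair of distinct points is a limit of pairs of the kind just considered: move the other coordinates of \(\beta\) slightly towards those of \(\alpha\). Thus \(\Phi\) sends \(i\)-dominated pairs to \(j(i)\)-dominated pairs. Likewise, \(\Phi^{-1}\) sends \(j\)-dominated pairs to \(i(j)\)-dominated pairs for some map \(j\mapsto i(j)\). A pair that differs only in the \(i\)-th coordinate shows that \(i(j(i))=i\). After relabeling, both \(\Phi\) and \(\Phi^{-1}\) preserve \(i\)-domination for every \(i\).

\emph{Step 3. Coordinates are preserved.}
Let \(\alpha,\alpha'\in U\) have the same \(i\)-th coordinate, and let \(\varepsilon>0\). Join them by a chain \(\alpha=\alpha^0,\dots,\alpha^M=\alpha'\) in \(U\), with constant \(i\)-th coordinate and steps at most \(\varepsilon\). Put \(u_m:=(\Phi\alpha^m)_i\) and \(w:=u_M\).

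Suppose that \(d(u_m,w)\ge2\varepsilon\). Let \(\Phi\beta\in V\) be obtained from \(\Phi\alpha^m\) by replacing its \(i\)-th coordinate with \(w\). The pairs \((\Phi\beta,\Phi\alpha^m)\) and \((\Phi\beta,\Phi\alpha^{m+1})\) are \(i\)-dominated, and hence so are their preimages. It follows that
\[
d(w,u_m)=d(\beta_i,\alpha_i)=d(w,u_{m+1}).
\]
Thus \(d(u_0,w)\ge2\varepsilon\) would imply \(d(u_M,w)\ge2\varepsilon\), which is absurd. Since \(\varepsilon\) was arbitrary, \((\Phi\alpha)_i=(\Phi\alpha')_i\). Applying this to every coordinate that is not displaced proves the lemma.
\end{proof}

\begin{lemma}\label{lem:support}
If \(\mu\) is finitely supported, then \(\supp\Phi\mu=\supp\mu\).
\end{lemma}

\begin{proof}
We use induction on \(k=n(\mu)\), the case \(k=1\) being our normalization. Let \(k\ge2\), let \(x\) be an atom of \(\mu\), and take a merging path \((\mu_s)\) for \(x\). For \(s<1\), the measure \(\Phi\mu_s\) has \(k\) atoms, which can be labeled continuously by Lemma~\ref{lem:local}(i). By Lemma~\ref{lem:one_atom}, only one of them moves near any given parameter. It is not constant on any subinterval, since \(s\mapsto\Phi\mu_s\) is injective. Its label is therefore locally constant, and so constant on \([0,1)\).

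The other \(k-1\) atoms never move. By Proposition~\ref{pro:basic}(ii), they belong to \(\supp\Phi\mu_1\), which equals \(\supp\mu\setminus\{x\}\) by induction. Hence \(\supp\mu\setminus\{x\}\subset\supp\Phi\mu\). Two different choices of \(x\) give \(\supp\mu\subset\supp\Phi\mu\), and both sets have \(k\) points.
\end{proof}

\subsection{Masses}
We shall use the following theorem of Menger \cite{Me}. If a metric space has more than four points and each of its three-point subsets embeds isometrically in \(\mathbb R\), then so does the whole space.

\begin{proof}[Proof of Proposition~\ref{pro:reduction}]
Let \(x_1(s),\dots,x_k(s)\) be paths on \([0,1]\) that are pairwise distinct for \(s<1\), and let \(a_1,\dots,a_k>0\) have sum one. Then there are \(b_i>0\), independent of \(s\), such that
\begin{equation}\label{eq:motion}
\Phi\Big(\sum_ia_i\delta_{x_i(s)}\Big)=\sum_ib_i\delta_{x_i(s)}\qquad(0\le s\le1).
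\end{equation}
Indeed, for \(s<1\), Lemma~\ref{lem:support} gives such coefficients, and they are locally constant by Lemma~\ref{lem:local}(i). The case \(s=1\) follows by continuity.

For distinct \(x,y\in X\), define \(h_{xy}\colon(0,1)\to(0,1)\) by
\[
\Phi\big(a\delta_x+(1-a)\delta_y\big)=h_{xy}(a)\delta_x+\big(1-h_{xy}(a)\big)\delta_y.
\]
This map is a bijection, because Lemma~\ref{lem:support} also applies to \(\Phi^{-1}\). Let \(x_1,\dots,x_k\) be distinct points lying in this order on a geodesic from \(x\) to \(y\), and write \(\Phi(\sum_ia_i\delta_{x_i})=\sum_ib_i\delta_{x_i}\). Contract the first \(m\) points affinely to \(x\), and the others to \(y\). By \eqref{eq:motion},
\begin{equation}\label{eq:cumulative}
b_1+\dots+b_m=h_{xy}(a_1+\dots+a_m)\qquad(1\le m<k).
\end{equation}
Taking \(k=3\) shows that \(h_{xy}\) is strictly increasing. It therefore extends to an element of \(\mathcal H\).

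Suppose that \(X\subset\mathbb R\) is an interval. Any two pairs lie in a common segment, so \eqref{eq:cumulative} shows that \(h:=h_{xy}\) is the same for all \(x<y\). The same formula then says that \(\Phi\mu=R_h\mu\) for finitely supported \(\mu\). This proves (ii).

Now suppose that \(X\) is not an interval. By Menger's theorem, there are \(x_1,x_2,x_3\in X\) for which all three triangle inequalities are strict. A geodesic between two of these points avoids the third. Put
\[
h_1:=h_{x_1x_2},\qquad h_2:=h_{x_2x_3},\qquad h_3:=h_{x_3x_1}.
\]
Write \(\Phi(\sum_ia_i\delta_{x_i})=\sum_ib_i\delta_{x_i}\). Moving \(x_3\) to \(x_2\) in \eqref{eq:motion} gives \(b_1=h_1(a_1)\), and similarly \(b_2=h_2(a_2)\) and \(b_3=h_3(a_3)\). By continuity,
\[
h_1(a_1)+h_2(a_2)+h_3(a_3)=1\qquad\text{whenever }a_i\ge0,\ a_1+a_2+a_3=1.
\]
Setting one \(a_i\) equal to zero yields \(h_i(a)+h_j(1-a)=1\) for \(i\ne j\). Hence the three functions coincide, and
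\[
h_1(a)+h_1(b)=1-h_1(1-a-b)=h_1(a+b)\qquad(a,b\ge0,\ a+b\le1).
\]
Thus \(h_1\) is the identity. By Lemma~\ref{lem:pairs} and \eqref{eq:motion}, \(\Phi\) fixes every measure with two atoms.

Finally, let \(\mu=\sum_ia_i\delta_{x_i}\) have \(k\ge3\) atoms, and assume that measures with fewer atoms are fixed. Write \(\Phi\mu=\sum_ib_i\delta_{x_i}\). If a merging path joins \(x_i\) to \(x_j\), then \eqref{eq:motion} gives \(b_m=a_m\) for \(m\notin\{i,j\}\). Every atom has a merging path, so at least two different pairs \(\{i,j\}\) occur. They share at most one index. Hence \(b_m=a_m\) for all but at most one \(m\), and therefore for all \(m\). This proves (i).
\end{proof}

\section{The case of proper spaces}\label{S:proper}

For \(\mu\in\PP(X)\) and \(R>0\), consider the following condition.

\begin{itemize}
\item[\(\mathrm C(R)\):] Let \(0<s\le R\), and let \(C\subset\PP(X)\) be a closed ball of radius at most \(R\) that is not contained in \(\cB(\mu,s)\). Then every finite family of closed balls that covers \(C\setminus\cB(\mu,s)\) covers \(C\).
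\end{itemize}

This condition involves only the metric of \(\PP(X)\). It is a density statement for the ball topology, which was studied in Banach spaces by Godefroy and Kalton \cite{GK}. To show that it fails, we need finitely many witnesses. The next lemma provides them: a small portion of the center of a ball absorbs all errors of small mass.

\begin{lemma}\label{lem:absorption}
Let \(X\) be proper, let \(\alpha,\beta\in\PP(X)\), and let \(\sigma:=(1-t)\alpha+t\beta\), where \(0<t<1\). Suppose that \(\nu_n\to\nu\) weakly and that
\[
W(\nu,\alpha)\le s,\qquad W(\nu_n,\beta)\le s\quad\text{for all }n.
\]
Then \(\limsup_nW(\nu_n,\sigma)\le s\).
\end{lemma}

\begin{proof}
All \(\nu_n\) are supported in the compact set \(K:=(\supp\beta)^s\). Suppose that the conclusion fails. After passing to a subsequence, Proposition~\ref{pro:basic}(iv) gives \(\delta>0\) and nonempty compact sets \(A_n\subset K\) such that
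\[
\nu_n(A_n)>\sigma(A_n^{s+2\delta}).
\]
We may assume that \(A_n\) converges to a compact set \(A\) in the Hausdorff metric. For large \(n\), we have \(A_n^s\subset A^{s+\delta}\subset A_n^{s+2\delta}\). With \(a:=\alpha(A^{s+\delta})\) and \(b:=\beta(A^{s+\delta})\), it follows that
\[
(1-t)a+tb<\nu_n(A_n)\le\beta(A_n^s)\le b.
\]
Hence \(a<b\), and
\[
\limsup_n\nu_n(A_n)\ge(1-t)a+tb>a\ge\nu(A).
\]
On the other hand, the Portmanteau theorem gives \(\limsup_n\nu_n(A_n)\le\nu(A^\varepsilon)\) for every \(\varepsilon>0\). Letting \(\varepsilon\to0\) yields a contradiction.
\end{proof}

\begin{proposition}\label{pro:cover}
Let \(X\) be a proper geodesic space and let \(\mu\in\PP(X)\). Then \(\mathrm C(R)\) holds at \(\mu\) if \(R<g(\mu)/6\), and fails at \(\mu\) if \(R>g(\mu)\).
\end{proposition}

\begin{proof}
Let \(R<g(\mu)/6\), and let \(s\) and \(C\) be as in \(\mathrm C(R)\). Suppose that finitely many closed balls cover \(C\setminus\cB(\mu,s)\) but miss some \(\kappa\in C\). Then \(W(\kappa,\mu)\le s\), so \(C\subset\cB(\mu,3R)\). Choose \(\nu\in C\setminus\cB(\mu,s)\), and put
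\[
\kappa_t:=(1-t)\kappa+t\nu\in C\qquad(0<t<1).
\]
The support of \(\kappa_t\) contains that of \(\nu\), so Lemma~\ref{lem:local}(i) gives \(W(\kappa_t,\mu)\ge W(\nu,\mu)>s\). Thus every \(\kappa_t\) lies in one of the finitely many balls. Their union is weakly closed and \(\kappa_t\to\kappa\) weakly as \(t\to0\), a contradiction.

Now let \(R>g(\mu)\). Take \(r\), the finite set \(T\), the cells \(E_t\), and the measure \(\kappa\) from Lemma~\ref{lem:net}, with \(s=r\). Set
\[
a_t:=\mu(E_t),\qquad b_t:=\mu\big(B(t,r/4)\big)>0,\qquad
\beta:=\sum_{t\in T}\frac{a_t}{b_t}\,\mu|_{B(t,r/4)}.
\]
Choose \(0<\varepsilon<\min_tb_t/a_t\). Then \(\mu=(1-\varepsilon)\alpha+\varepsilon\beta\) for a probability measure \(\alpha\) with \(\alpha(E_t)=a_t\) for all \(t\). Therefore
\[
W(\kappa,\mu)=r,\qquad W(\kappa,\alpha)\le r,\qquad W(\kappa,\beta)\le r/4.
\]
Let \(\kappa'\) be a midpoint of \(\kappa\) and \(\alpha\), and let \(\lambda\) be a midpoint of \(\kappa\) and \(\kappa'\). The ball
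\[
C:=\cB(\lambda,r/4)
\]
contains \(\kappa\) and \(\kappa'\). It is contained in \(\cB(\beta,3r/4)\), but not in \(\cB(\mu,7r/8)\).

We claim that every \(\nu\in C\) has a weak neighborhood in \(C\) that lies either in \(\cB(\mu,7r/8)\) or in a closed ball missing \(\kappa'\).

Suppose first that \(W(\nu,\kappa')\le r/4\). Then \(W(\nu,\alpha)\le3r/4\). Lemma~\ref{lem:absorption}, applied to \(\mu=(1-\varepsilon)\alpha+\varepsilon\beta\) with \(s=3r/4\), gives a neighborhood contained in \(\cB(\mu,7r/8)\).

Suppose next that \(W(\nu,\kappa')>r/4\). By lower semicontinuity, there is \(\tau\in(0,1)\) such that the witness
\[
\sigma:=(1-\tau)\nu+\tau\lambda
\]
satisfies \(W(\sigma,\kappa')>r/4\). Choose \(\rho\) with \(r/4<\rho<W(\sigma,\kappa')\). Lemma~\ref{lem:absorption}, now applied to \(\sigma\) with \(s=r/4\), gives a neighborhood contained in \(\cB(\sigma,\rho)\). This ball misses \(\kappa'\), and the claim follows.

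Since \(C\) is weakly compact, finitely many of these neighborhoods cover it. The corresponding balls \(\cB(\sigma,\rho)\) cover \(C\setminus\cB(\mu,7r/8)\) and miss \(\kappa'\in C\). As \(r<R\), condition \(\mathrm C(R)\) fails.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:proper} and~\ref{thm:interval}]
Let \(\Phi\colon\PP(X)\to\PP(Y)\) be an isometry. If \(R<g(\mu)/6\), then \(\mathrm C(R)\) holds at \(\mu\), hence at \(\Phi\mu\), and so \(R\le g(\Phi\mu)\). The same reasoning applies to \(\Phi^{-1}\). This proves \eqref{eq:gap}.

If \(X\) is not an interval, Proposition~\ref{pro:reduction}(i) and the density of finitely supported measures give \(\Phi=\varphi_\#\). The map \(\varphi\) is determined by the action of \(\Phi\) on Dirac measures.

Let \(X\subset\mathbb R\) be an interval, and let \(Q_\mu\) denote the left-continuous quantile function of \(\mu\). The monotone coupling minimizes every convex cost of \(x-y\), and in particular the cost \((|x-y|-s)_+\). Hence
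\[
W(\mu,\nu)=\sup_{0<a<1}|Q_\mu(a)-Q_\nu(a)|.
\]
Since \(Q_{R_h\mu}=Q_\mu\circ h^{-1}\), each \(R_h\) is an isometry of \(\PP(X)\), with inverse \(R_{h^{-1}}\). Conversely, Proposition~\ref{pro:reduction}(ii) and density give \(\Phi=\varphi_\#\circ R_h\). Dirac measures determine \(\varphi\), and measures with two atoms then determine \(h\).
\end{proof}

\section{The case of spaces with straight lines}\label{S:straight}

We replace \(\mathrm C(R)\) by a second metric condition on \(\mu\in\PP(X)\).

\begin{itemize}
\item[\(\mathrm A(R)\):] Whenever \(0<W(\kappa,\mu)\le R\) and \(0<\rho\le R\), there are a closed ball \(C\ni\kappa\) of radius at most \(2\rho\) and a number \(\theta>0\) such that \(C\not\subset\cB(\kappa,\theta)\) and
\[
W(\nu,\mu)>W(\kappa,\mu)+\rho\qquad\text{for every }\nu\in C\setminus\cB(\kappa,\theta).
\]
\end{itemize}

Thus a point of \(C\) that is far from \(\kappa\) is required to be farther from \(\mu\) by a definite amount. For a measure with a small gap, we shall move away from \(\kappa\) with so little mass that \(\mu\) does not notice.

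\begin{proposition}\label{pro:align}
Let \(X\) be a Polish metric space with straight lines and let \(\mu\in\PP(X)\). Then \(\mathrm A(R)\) holds at \(\mu\) if \(R<g(\mu)/6\), and fails at \(\mu\) if \(R>g(\mu)\).
\end{proposition}

\begin{proof}
Let \(R<g(\mu)/6\), let \(\kappa\) and \(\rho\) be as in \(\mathrm A(R)\), and put \(r:=W(\kappa,\mu)\). Choose \(\delta>0\) so small that
\[
\delta<r,\qquad 3\delta+\frac{3\delta r}{\rho}<\rho,\qquad r+2\rho+\delta<\frac{g(\mu)}2.
\]
By Lemma~\ref{lem:local}(i), there are \(x\in\supp\mu\) and \(y\in\supp\kappa\) with
\[
r-\delta<\ell:=d(x,y)\le r.
\]
Let \(c\) be a straight line with \(c(-\ell)=x\) and \(c(0)=y\). Put \(U:=B(y,\delta)\), and define
\[
\kappa^t:=\kappa|_{X\setminus U}+\kappa(U)\delta_{c(t)},\qquad
C:=\cB(\kappa^\rho,\rho+\delta),\qquad \theta:=2\rho-\delta.
\]
The ball \(C\) contains \(\kappa\) and \(\kappa^{2\rho}\). Since \(x\) is the atom of \(\mu\) nearest to \(c(2\rho)\), Proposition~\ref{pro:basic}(ii) gives
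\[
W(\kappa^{2\rho},\kappa)\ge W(\kappa^{2\rho},\mu)-r\ge\ell+2\rho-r>\theta.
\]
Hence \(C\not\subset\cB(\kappa,\theta)\).

Let \(\nu\in C\) satisfy \(W(\nu,\kappa)>\theta\). An optimal coupling of \(\kappa^\rho\) and \(\nu\) gives a decomposition \(\nu=\nu^1+\nu^2\). Here \(\nu^1\) is coupled to \(\kappa|_{X\setminus U}\) within distance \(\rho+\delta\le\theta\), and \(\nu^2\) has mass \(\kappa(U)\) and is supported in \(\cB(c(\rho),\rho+\delta)\). If \(\nu^2\) were supported in \(\cB(y,2\rho-2\delta)\), coupling it to \(\kappa|_U\) would give \(W(\nu,\kappa)\le\theta\). So there is \(z\in\supp\nu\) such that
\[
d(z,c(\rho))\le\rho+\delta,\qquad d(z,y)>2\rho-2\delta.
\]
The convexity of \(t\mapsto d(z,c(t))\) yields
\begin{align*}
d(z,x)&\ge d(z,y)+\frac{\ell}{\rho}\big(d(z,y)-d(z,c(\rho))\big)\\
&>2\rho-2\delta+\ell-\frac{3\delta\ell}{\rho}>r+\rho.
\end{align*}
Also \(d(z,x)\le\ell+2\rho+\delta<g(\mu)/2\), so \(x\) is the atom of \(\mu\) nearest to \(z\). Therefore \(W(\nu,\mu)\ge d(z,x)>r+\rho\), and \(\mathrm A(R)\) holds.

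Now let \(R>g(\mu)\). Take \(r\) and \(T\) from Lemma~\ref{lem:net}. Put \(\rho:=r/20\), choose \(r<s<\min\{R,r+\rho\}\), and let \(E_t\) and \(\kappa\) be the corresponding cells and measure. Then
\[
r\le W(\kappa,\mu)\le s<R,\qquad 4\rho<g(\kappa)/4.
\]
As before, write \(a_t:=\mu(E_t)\) and \(b_t:=\mu(B(t,r/4))\in(0,a_t]\).

Let \(C=\cB(\lambda,\rho')\) contain \(\kappa\), where \(\rho'\le2\rho\), and suppose that some \(\nu'\in C\) satisfies \(W(\nu',\kappa)>\theta\). Since \(C\subset\cB(\kappa,4\rho)\), Lemma~\ref{lem:local}(i) gives decompositions \(\lambda=\sum_ta_t\lambda_t\) and \(\nu'=\sum_ta_t\nu'_t\), with \(\lambda_t\) and \(\nu'_t\) supported in \(\cB(t,4\rho)\). We keep only a portion of the displacement, and set
\[
\nu:=\sum_{t\in T}\big((a_t-b_t)\delta_t+b_t\nu'_t\big).
\]
By Lemma~\ref{lem:local} and Proposition~\ref{pro:basic}(iii),
\[
W(\nu,\lambda)\le\sup_t\max\{W(\delta_t,\lambda_t),W(\nu'_t,\lambda_t)\}\le\rho'
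\]
and \(W(\nu,\kappa)=W(\nu',\kappa)>\theta\). Thus \(\nu\in C\setminus\cB(\kappa,\theta)\).

On the other hand, couple \(\mu|_{B(t,r/4)}\) to \(b_t\nu'_t\), and send the rest of \(\mu|_{E_t}\) to \(t\). This shows that
\[
W(\nu,\mu)\le\max\{r/4+4\rho,\ s\}=s<W(\kappa,\mu)+\rho.
\]
Hence no choice of \(C\) and \(\theta\) works, and \(\mathrm A(R)\) fails.
\end{proof}

Finitely supported measures need not be dense when \(X\) is not proper. The following lemma takes the place of density.

\begin{lemma}\label{lem:determine}
Let \(X\) be a Polish metric space with straight lines, and let \(\mu,\nu\in\PP(X)\). If \(W(\mu,\sigma)=W(\nu,\sigma)\) for every finitely supported \(\sigma\), then \(\mu=\nu\).
\end{lemma}

\begin{proof}
Choose \(o\in X\) and \(s>0\) so that both supports lie in \(\cB(o,s)\). Let \(G:=\bigcup_{i=1}^m\cB(z_i,s)\), partition \(G\) into Borel sets \(G_i\subset\cB(z_i,s)\), and put
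\[
\sigma:=\sum_{i=1}^m\mu(G_i)\delta_{z_i}+\big(1-\mu(G)\big)\delta_o.
\]
Then \(W(\nu,\sigma)=W(\mu,\sigma)\le s\), which forces \(\nu(G)\ge\mu(G)\). By symmetry, \(\mu(G)=\nu(G)\). The complements of the sets \(G\) are closed under finite intersections. Hence \(\mu\) and \(\nu\) agree on the \(\sigma\)-algebra generated by the closed balls of radius \(s\).

For distinct \(x,y\in X\), a line through them contains a point \(z\) with \(d(z,x)<s<d(z,y)\). These inequalities persist under small perturbations of \(z\). So the balls of radius \(s\) centered in a countable dense set separate the points of \(X\). By the Lusin--Souslin theorem \cite[Theorem~15.1]{Ke}, a countable separating family of Borel sets generates the Borel \(\sigma\)-algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:straight}]
Condition \(\mathrm A(R)\) is invariant under isometries, so Proposition~\ref{pro:align} gives \eqref{eq:gap}. The spaces \(X\) and \(Y\) are geodesic. Moreover, \(X\) is not an interval, since it contains a line and is not isometric to \(\mathbb R\). By Proposition~\ref{pro:reduction}(i), there is an isometry \(\varphi\) such that \(\varphi_\#^{-1}\circ\Phi\) fixes every finitely supported measure. Lemma~\ref{lem:determine} shows that it fixes every measure. Uniqueness again follows from the action on Dirac measures.
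\end{proof}

\section{The role of the hypotheses}\label{S:remarks}

\begin{remark}
The geodesic assumption in Theorem~\ref{thm:proper} cannot simply be dropped. Let \(X\) be a finite set with at least two points and all nonzero distances equal to one. Any two distinct measures on \(X\) are then at distance one. Every permutation of \(\PP(X)\) is an isometry, so Dirac measures are not preserved. Since \(\PP(X)\) has the cardinality of the continuum, it does not determine the number of points of \(X\).
\end{remark}

\begin{remark}
Some non-geodesic spaces are nevertheless covered. If \(\psi\) is an increasing homeomorphism of \([0,\infty)\) and \(\psi\circ d\) is a metric, its \(\infty\)-Wasserstein distance is \(\psi\circ W\). The two Wasserstein spaces then have the same isometries. The classification therefore extends to snowflakes of the spaces above, and to Euclidean spheres with the chordal metric.
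\end{remark}

\begin{remark}
We do not know whether Theorem~\ref{thm:proper} holds for all Polish geodesic spaces. By Proposition~\ref{pro:reduction}, a metric description of the gap would determine every isometry on the measures with compact support.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BKTV} Z.~M. Balogh, G. Kiss, T. Titkos, and D. Virosztek, \emph{Isometric rigidity of the Wasserstein space over the plane with the maximum metric}, arXiv:2411.07051.

\bibitem{BSTV1} Z.~M. Balogh, E. Str\"oher, T. Titkos, and D. Virosztek, \emph{Wasserstein rigidity over \(\mathbb R^n\) with smooth norms}, arXiv:2511.03640.

\bibitem{BSTV2} Z.~M. Balogh, E. Str\"oher, T. Titkos, and D. Virosztek, \emph{A generic \(p\)-Wasserstein space is isometrically rigid}, arXiv:2611.19372.

\bibitem{BK} J. Bertrand and B. Kloeckner, \emph{A geometric study of Wasserstein spaces: isometric rigidity in negative curvature}, Int. Math. Res. Not. IMRN (2016), 1368--1386.

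\bibitem{CDJ} T. Champion, L. De Pascale, and P. Juutinen, \emph{The \(\infty\)-Wasserstein distance: local solutions and existence of optimal transport maps}, SIAM J. Math. Anal. \textbf{40} (2008), 1--20.

\bibitem{CGKS} M. Che, F. Galaz-Garc\'ia, M. Kerin, and J. Santos-Rodr\'iguez, \emph{Isometric rigidity of metric constructions with respect to Wasserstein spaces}, arXiv:2410.14648.

\bibitem{DGJT} A. Daniilidis, M.~I. Garrido, J.~A. Jaramillo, and S. Tapia-Garc\'ia, \emph{Horofunction extension and metric compactifications}, Trans. Amer. Math. Soc. Ser. B \textbf{12} (2025), 1130--1155.

\bibitem{DL} D. Descombes and U. Lang, \emph{Convex geodesic bicombings and hyperbolicity}, Geom. Dedicata \textbf{177} (2015), 367--384.

\bibitem{DM} G. Dolinar and L. Moln\'ar, \emph{Isometries of the space of distribution functions with respect to the Kolmogorov--Smirnov metric}, J. Math. Anal. Appl. \textbf{348} (2008), 494--498.

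\bibitem{Du} R.~M. Dudley, \emph{Real analysis and probability}, Cambridge University Press, Cambridge, 2002.

\bibitem{GT} Gy.~P. Geh\'er and T. Titkos, \emph{A characterisation of isometries with respect to the L\'evy--Prokhorov metric}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{19} (2019), 655--677.

\bibitem{GTV1} Gy.~P. Geh\'er, T. Titkos, and D. Virosztek, \emph{Isometric study of Wasserstein spaces---the real line}, Trans. Amer. Math. Soc. \textbf{373} (2020), 5855--5883.

\bibitem{GTV2} Gy.~P. Geh\'er, T. Titkos, and D. Virosztek, \emph{The isometry group of Wasserstein spaces: the Hilbertian case}, J. Lond. Math. Soc. (2) \textbf{106} (2022), 3865--3894.

\bibitem{GK} G. Godefroy and N.~J. Kalton, \emph{The ball topology and its applications}, Banach space theory, Contemp. Math., vol.~85, Amer. Math. Soc., Providence, RI, 1989, pp.~195--237.

\bibitem{GL} P.~M. Gruber and G. Lettl, \emph{Isometries of the space of compact subsets of \(E^d\)}, Studia Sci. Math. Hungar. \textbf{14} (1979), 169--181.

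\bibitem{JZ} H. Jiang and Z.-X. Zhu, \emph{Gromov-compactifiability of Wasserstein spaces}, arXiv:2609.12355.

\bibitem{Ke} A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol.~156, Springer, New York, 1995.

\bibitem{Kl} B. Kloeckner, \emph{A geometric study of Wasserstein spaces: Euclidean spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{9} (2010), 297--323.

\bibitem{Le} D. Lenze, \emph{Rigidity of Wasserstein spaces over Riemannian manifolds}, arXiv:2606.21986.

\bibitem{Me} K. Menger, \emph{Untersuchungen \"uber allgemeine Metrik}, Math. Ann. \textbf{100} (1928), 75--163.

\bibitem{SR} J. Santos-Rodr\'iguez, \emph{On isometries of compact \(L^p\)-Wasserstein spaces}, Adv. Math. \textbf{409} (2022), Paper No.~108632.

\end{thebibliography}

\end{document}
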